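\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Non-solvable quintic fields ramified at one prime]
{Primes of the form $f(a,b^{2})$ and infinitely many non-solvable quintic fields ramified at one prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are infinitely many prime numbers $p$ for which $-p^{3}$ is the discriminant of a quintic field with Galois group $S_{5}$.
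Hence there are infinitely many non-solvable number fields of bounded degree in each of which only one prime number ramifies.
The fields are explicit.
They are fibers of a Belyi map of degree $5$, and the primes come from Xiao's extension of the Friedlander--Iwaniec theorem.
For these $p$, the cyclotomic field $\Q(\zeta_{p})$ has an unramified $A_{5}$-extension,
and there is a mod $5$ eigenform of weight one and level $p$ which does not lift to weight one in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Minkowski, at least one prime number ramifies in every number field other than $\Q$.
It is natural to ask how often exactly one does.
For a non-trivial finite group $G$ and a prime number $p$,
let $\mathcal{K}_{G,p}$ be the set of Galois extensions of $\Q$ in $\C$ with group $G$ in which no prime number other than $p$ ramifies.
We impose no condition at the infinite place.
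The set $\mathcal{K}_{G,p}$ is finite, and for odd $p$ it is empty unless the abelianization $G^{\mathrm{ab}}$ is cyclic.

If $p$ is fixed and $G$ is allowed to vary, then modular forms supply non-solvable examples.
Forms of level one do so for $p \geq 11$,
and the primes $p \leq 7$ were treated by Demb\'el\'e \cite{Dem}, Demb\'el\'e--Greenberg--Voight \cite{DGV} and Dieulefait \cite{Die}.
These fields are cut out by representations in characteristic $p$, and their Galois groups change with $p$.

Much less is known when $G$ is fixed and $p$ varies.
Jones and Roberts computed the first fields for many groups $G$ and made the following conjecture.

\begin{conjecture}[\cite{JR}] \label{conj}
Let $G$ be a non-trivial finite group such that $G^{\mathrm{ab}}$ is cyclic.
Then the average of $\#\mathcal{K}_{G,p}$ over the prime numbers $p \leq T$ has a positive limit as $T \to \infty$.
In particular, $\mathcal{K}_{G,p} \neq \emptyset$ for infinitely many $p$.
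\end{conjecture}

This is a quantitative counterpart of the minimal ramification problem of Boston and Markin \cite{BM}.
For cyclic $G$, it is Dirichlet's theorem.
For other groups, even the infinitude is a difficult question.
Kisilevsky, Neftin and Sonn \cite[\S5]{KNS} related it, for some solvable groups, to class numbers of cyclic fields of prime conductor,
and Shusterman \cite{Shu} proved an analogous counting statement over $\F_{q}(t)$ for large $q$.
Over $\Q$, as far as we know, the infinitude has not been proved for any non-solvable group.
Equivalently, it has been open whether there are infinitely many non-solvable number fields of bounded degree with prime power discriminant.

For symmetric groups, Plans \cite[Remark 3.10]{Plans} observed that Schinzel's Hypothesis H yields realizations with one ramified prime.
The unconditional results allow several primes.
For example, Taniguchi and Thorne \cite{TT} obtained infinitely many cubic and quartic fields whose discriminants have a bounded number of prime factors.
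In every degree, Bary-Soroker and Schlank proved the following.

\begin{theorem}[{\cite[\S1.2]{BSS}}] \label{BSS}
For all $m \geq 2$ and $n \geq 1$, the group $S_{m}^{n}$ is the Galois group of an extension of $\Q$ in which at most $n+3$ prime numbers ramify.
For $n = 1$, three prime numbers suffice.
\end{theorem}

In this article, we prove the infinitude predicted by Conjecture \ref{conj} for $G = S_{5}$.

\begin{theorem}[Main theorem] \label{main}
There are infinitely many prime numbers $p \equiv 7 \bmod{12}$ such that
\begin{equation} \label{prime}
	16p = a^{2} + 3^{3}5^{5}b^{4} \quad \text{with} \quad a, b \in \Z, \quad \gcd(b, 6) = 1.
\end{equation}
For large $T$, the number of such $p \leq T$ is $\gg T^{3/4}/\log T$.
For each of them, the polynomial
\begin{equation} \label{quintic}
	F(X) = X^{3}(X+25b)^{2} - 4p(X-2b)
\end{equation}
has Galois group $S_{5}$ over $\Q$, and the quintic field $\Q[X]/(F)$ has discriminant $-p^{3}$.
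In particular, $\mathcal{K}_{S_{5},p} \neq \emptyset$ for infinitely many $p$.
\end{theorem}

Our primes have density zero, so the assertion on the average in Conjecture \ref{conj} remains open.
Also, our fields have three real places and one complex place,
so they are not minimally ramified in the convention of \cite{BM}, which counts the infinite place.

The only analytic input is the following theorem of Xiao.
The case $f = x^{2}+y^{2}$ is due to Friedlander and Iwaniec \cite{FI}.

\begin{theorem}[{\cite[Theorem 1.1]{Xiao}}] \label{Xiao}
Let $f \in \Z[x,y]$ be a primitive positive definite binary quadratic form such that $f(x,1) \not\equiv x(x+1) \bmod{2}$.
Then there is a constant $c_{f} > 0$ such that
\[
	\#\{ (m,b) \in \Z^{2} : \text{$f(m,b^{2})$ is a prime number $\leq T$} \} \sim c_{f}\frac{T^{3/4}}{\log T}
	\quad (T \to \infty).
\]
\end{theorem}

Let us explain where \eqref{prime} and \eqref{quintic} come from.
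The rational function
\[
	\varphi(Y) = \frac{4Y^{3}(Y+25)^{2}}{3^{3}5^{5}(Y-2)}
	= 1 + \frac{(Y+30)(2Y^{2}+20Y-75)^{2}}{3^{3}5^{5}(Y-2)}
\]
is a Belyi map with ramification types $(3,2)$, $(2,2,1)$, $(4,1)$ above $0$, $1$, $\infty$.
The Belyi maps of such a small degree are well known (cf.\ \cite{Birch}).
The polynomial $F$ describes the fiber of $\varphi$ above
\[
	\frac{16p}{3^{3}5^{5}b^{4}} = 1 + \frac{a^{2}}{3^{3}5^{5}b^{4}}.
\]
Since the exponents of $a$ and $b$ are the orders of the inertia groups above $1$ and $\infty$,
the large prime divisors of $ab$ do not ramify.
This way of removing ramification is standard;
see Beckmann \cite{Beck}, Darmon--Granville \cite{DG} and Roberts \cite{Rob}.

The difficulty lies at the small primes, where two requirements compete.
In order to represent primes, a polynomial $a^{2}-\delta b^{4}$ has to be irreducible,
so $\Q(\sqrt{\delta})$ has to ramify at some prime number.
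The fiber, on the other hand, has to be unramified at that prime, as well as at every prime of bad reduction of the map.
What we find is that $\varphi$ meets both requirements with $\Q(\sqrt{\delta}) = \Q(\sqrt{-15})$.

Theorem \ref{main} has several consequences.
The first one replaces $n+3$ in Theorem \ref{BSS} by the optimal number when $m = 5$.

\begin{corollary} \label{powers}
For every $n \geq 1$, the least number of prime numbers ramified in a Galois extension of $\Q$ with group $S_{5}^{n}$ is $n$,
and infinitely many extensions attain it.
\end{corollary}

The second one shows that, for infinitely many $p$, the maximal unramified extension of $\Q(\zeta_{p})$ is larger than its Hilbert class field tower.

\begin{corollary} \label{cyclotomic}
Let $p$ be as in Theorem \ref{main}.
Then both $\Q(\zeta_{p})$ and its subfield of degree $6$ have Galois extensions with group $A_{5}$ which are unramified at all places.
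\end{corollary}

The third one concerns Katz modular forms of weight one.
Arias-de-Reyna, Legrand and Wiese \cite[\S5]{ALW} constructed infinite families of non-liftable eigenforms in characteristics $3, 5, 7, 11$ by specializing Galois covers.
Applying their argument to our fields, we can require the level to be a prime number.

\begin{corollary} \label{weight_one}
Let $p$ be as in Theorem \ref{main}.
Then there is a cuspidal Katz eigenform of weight one on $\Gamma_{1}(p)$ over $\overline{\F}_{5}$
whose system of eigenvalues is not the reduction of that of any complex eigenform of weight one, of any level.
\end{corollary}

The article is organized as follows.
In \S2, we determine the ramification and the Galois group of $F$ for a given solution of \eqref{prime}.
In \S3, we produce the prime numbers and prove Theorem \ref{main}.
The corollaries are proved in \S4.
In \S5, we show that the splitting of finitely many large primes can be prescribed,
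and in \S6 we give numerical examples.

\section{Construction of quintic fields from prime numbers}

Throughout this section, $p$ is a prime number and $a, b$ are integers such that
\begin{equation} \label{hyp}
	16p = a^{2} + 3^{3}5^{5}b^{4}, \qquad \gcd(b,6) = 1, \qquad p \equiv 3 \bmod{4}.
\end{equation}
Let $F$ be the polynomial \eqref{quintic} and $L$ be its splitting field over $\Q$.
Our aim is the following proposition.

\begin{proposition} \label{recipe}
Under the assumption \eqref{hyp}, the following hold.
\begin{enumerate}
\item $p \equiv 7 \bmod{12}$, and $\Gal(L/\Q) \simeq S_{5}$.
\item $L$ is unramified at every prime number other than $p$.
\item The decomposition group and the inertia group at a prime above $p$ coincide, and they are generated by a permutation of cycle type $(3,2)$.
\item The field $\Q[X]/(F)$ has discriminant $-p^{3}$.
\end{enumerate}
\end{proposition}

We begin with some consequences of \eqref{hyp}.
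Since $b \neq 0$, we have $p > 5$, and hence $\gcd(a, 30) = 1$.
In particular, $p \equiv a^{2} \equiv 1 \bmod{3}$, so $p \equiv 7 \bmod{12}$.
The square of a common prime divisor of $a$ and $b$ would be an odd divisor of $16p$, so $\gcd(a,b) = 1$.
If $p$ divided one of $a$ and $b$, then it would divide both.
Thus
\[
	\gcd(a, 30bp) = 1 \quad \text{and} \quad p \nmid b.
\]

Set $Q(X) = 2X^{2}+20bX-75b^{2}$.
Then
\[
	(X+30b)Q(X)^{2} = 4X^{5}+200bX^{4}+2500b^{2}X^{3}-3^{3}5^{5}b^{4}(X-2b).
\]
This and \eqref{hyp} give the first of the following identities, and the second one is obtained by differentiating \eqref{quintic}:
\begin{align}
	4F(X) &= (X+30b)Q(X)^{2} - a^{2}(X-2b), \label{second} \\
	(X-2b)F'(X) - F(X) &= 2X^{2}(X+25b)Q(X). \label{derivative}
\end{align}

\begin{lemma}[ramification at $p$] \label{at_p}
The algebra $\Q_{p}[X]/(F)$ is the product of two totally ramified cyclic extensions of $\Q_{p}$, of degrees $3$ and $2$.
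\end{lemma}

\begin{proof}
Since $p \nmid 25b$, Hensel's lemma gives $F = F_{3}F_{2}$ with monic $F_{3}, F_{2} \in \Z_{p}[X]$ such that
$F_{3} \equiv X^{3}$ and $F_{2} \equiv (X+25b)^{2} \bmod{p}$.
Both $F(0) = 8bp$ and $F(-25b) = 108bp$ have $p$-adic valuation $1$.
Hence $F_{3}(X)$ and $F_{2}(X-25b)$ are Eisenstein polynomials.
A totally and tamely ramified cubic extension of $\Q_{p}$ is generated by a cube root of a uniformizer,
so it is cyclic because $p \equiv 1 \bmod{3}$.
\end{proof}

\begin{lemma}[no ramification elsewhere] \label{elsewhere}
Let $q \neq p$ be a prime number.
Then $F$ splits into linear factors over the maximal unramified extension $\Q_{q}^{\mathrm{ur}}$ of $\Q_{q}$.
Moreover, $F \bmod{3}$ is the product of irreducible polynomials of degrees $1$ and $4$.
\end{lemma}

\begin{proof}
Let $\mathcal{O}$ be the valuation ring of $\Q_{q}^{\mathrm{ur}}$.
It is henselian with residue field $\overline{\F}_{q}$.
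Hence, for any polynomial over $\mathcal{O}$, monic or not, each simple root of its reduction lifts to a root in $\mathcal{O}$.
Since $F$ has degree $5$, it is enough to find four distinct roots of $F$ in $\mathcal{O}$.
In particular, we are done whenever $F \bmod{q}$ is separable.

\smallskip
\emph{Case 1: $q \nmid 30ab$.}
Suppose that $\xi \in \overline{\F}_{q}$ is a multiple root of $F$.
Since $F(2b) = 2^{3}3^{6}b^{5}$, we have $\xi \neq 2b$.
By \eqref{derivative}, either $\xi(\xi+25b) = 0$ or $Q(\xi) = 0$.
In the former case, $F(\xi) = -4p(\xi-2b) \neq 0$.
In the latter case, $4F(\xi) = -a^{2}(\xi-2b) \neq 0$ by \eqref{second}.
Both are absurd, so $F \bmod{q}$ is separable.

\smallskip
\emph{Case 2: $q \mid 5b$.}
If $q = 5$, then $F' \equiv -4p \not\equiv 0 \bmod{5}$.
If $q \mid b$, then $q$ is odd and $F \equiv X(X^{4}-4p) \bmod{q}$.
In both cases, $F \bmod{q}$ is separable.

\smallskip
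\emph{Case 3: $q \mid a$.}
Here $q \nmid 30b$.
The discriminant of $Q$ is $1000b^{2}$, so $Q$ has two roots in $\mathcal{O}$ which are distinct modulo $q$.
Let $r$ be either of them.
Then $Q'(r)$ is a unit.
So are $r-2b$ and $r+30b$, because $Q(2b) = -27b^{2}$ and $Q(-30b) = 1125b^{2}$.
Since $Q(r+aV) = aV(Q'(r)+2aV)$, the identity \eqref{second} shows that $4a^{-2}F(r+aV) \in \mathcal{O}[V]$ and
\[
	4a^{-2}F(r+aV) \equiv (r+30b)Q'(r)^{2}V^{2} - (r-2b) \bmod{q}.
\]
The right hand side has two simple roots.
Thus $F$ has two distinct roots in $\mathcal{O}$ congruent to $r$, and the two choices of $r$ give four roots.

\smallskip
In the remaining cases $q = 3$ and $q = 2$, the integer $b$ is a $q$-adic unit.
So we may replace $F$ by
\[
	g(Y) = b^{-5}F(bY) = Y^{3}(Y+25)^{2} - 4u(Y-2), \qquad u = p/b^{4}.
\]

\emph{Case 4: $q = 3$.}
We have $u \equiv 1 \bmod{3}$, and hence
\[
	g(Y) \equiv (Y+1)(Y^{4}+Y^{3}-1) \bmod{3}.
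\]
The quartic factor has no root in $\F_{3}$.
If it were a product of two monic irreducible quadratic polynomials, then one of them would have constant term $1$, and so would be $Y^{2}+1$.
But $Y^{4}+Y^{3}-1 \equiv -Y$ modulo $Y^{2}+1$.
Therefore, the quartic factor is irreducible, and $g \bmod{3}$ is separable.

\smallskip
\emph{Case 5: $q = 2$.}
We have $u \equiv 3 \bmod{4}$.
First,
\[
	\tfrac{1}{8}g(2V) = V^{3}(2V+25)^{2} - u(V-1) \equiv V^{3}+V+1 \bmod{2},
\]
which gives three distinct roots of $g$ in $2\mathcal{O}$.
Next,
\begin{align*}
	\tfrac{1}{4}g(1+4V) &= (1+4V)^{3}(13+2V)^{2} + u(1-4V) \\
	&\equiv 4V^{2} + 4V + (1+u) \bmod{8}.
\end{align*}
Hence $\frac{1}{16}g(1+4V)$ lies in $\Z_{2}[V]$, and its reduction $V^{2}+V+(1+u)/4$ is separable.
This gives two distinct roots of $g$ in $1+4\mathcal{O}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recipe}]
We have seen that $p \equiv 7 \bmod{12}$.
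Lemma \ref{at_p} shows that $F$ is separable and proves (3), and Lemma \ref{elsewhere} proves (2).
As a group of permutations of the roots of $F$, the group $\Gal(L/\Q)$ contains an element $\sigma$ of cycle type $(3,2)$,
and a Frobenius element at $3$, which has cycle type $(4,1)$.
So it is transitive.
It also contains the transposition $\sigma^{3}$, and since $5$ is prime, it is $S_{5}$.
This proves (1).

The ramification of $p$ in $\Q[X]/(F)$ is tame.
By Lemma \ref{at_p}, the $p$-adic valuation of the discriminant is therefore $(3-1)+(2-1) = 3$.
By (2), the discriminant is $\pm p^{3}$.
An odd discriminant is congruent to $1$ modulo $4$ by Stickelberger's theorem, so the sign is negative.
This proves (4).
\end{proof}

\section{Proof of Theorem \ref{main}}

Theorem \ref{Xiao} does not allow congruence conditions on the variables,
so we build the conditions in \eqref{hyp} into the quadratic form.
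Set
\[
	f_{1}(x,y) = 576x^{2} + 60xy + 5275y^{2}.
\]
Then
\begin{equation} \label{form}
	16f_{1}(x,y) = (96x+5y)^{2} + 3^{3}5^{5}y^{2}
	\quad \text{and} \quad
	f_{1}(x,y) \equiv 7y^{2} \bmod{12}.
\end{equation}

\begin{lemma} \label{values}
Let $m, b \in \Z$, and suppose that $p = f_{1}(m,b^{2})$ is a prime number greater than $3$.
Then $p$, $a = 96m+5b^{2}$ and $b$ satisfy \eqref{hyp}.
\end{lemma}

\begin{proof}
The equation in \eqref{hyp} is the first formula in \eqref{form}.
The second formula gives $p \equiv 7b^{4} \bmod{12}$.
Since $p > 3$, this forces $\gcd(b,6) = 1$, and then $p \equiv 7 \bmod{12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The form $f_{1}$ is positive definite by \eqref{form}.
It is primitive because $576 = 2^{6}3^{2}$ and $5275 = 5^{2} \cdot 211$, and $f_{1}(x,1) \equiv 1 \bmod{2}$.
By Theorem \ref{Xiao}, there are $\gg T^{3/4}/\log T$ pairs $(m,b)$ for which $f_{1}(m,b^{2})$ is a prime number $\leq T$.
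The number of representations of a prime number by a positive definite binary quadratic form is bounded,
so these pairs give $\gg T^{3/4}/\log T$ distinct prime numbers.
The theorem now follows from Lemma \ref{values} and Proposition \ref{recipe}.
\end{proof}

\section{Proofs of the corollaries}

For each prime number $p$ as in Theorem \ref{main}, fix a solution of \eqref{prime}, and write $L_{p} \subset \C$ for the splitting field of $F$.

\begin{proof}[Proof of Corollary \ref{powers}]
Let $p_{1}, \dots, p_{n}$ be distinct primes as in Theorem \ref{main}.
For each $i$, the field $L_{p_{i}} \cap L_{p_{1}} \cdots L_{p_{i-1}}$ is unramified at every prime number, so it is $\Q$.
Hence $L_{p_{1}} \cdots L_{p_{n}}$ has Galois group $S_{5}^{n}$, and exactly $n$ prime numbers ramify in it.
Different sets of primes give different fields.

Conversely, let $M/\Q$ have Galois group $S_{5}^{n}$, and suppose that at most $n-1$ prime numbers ramify in $M$.
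The field $M$ contains $n$ independent quadratic fields.
The quadratic characters unramified outside a given set of $k$ prime numbers form a group of rank $k$ if $2$ is not in the set, and of rank $k+1$ otherwise.
Hence $2$ ramifies, exactly $n-1$ prime numbers ramify, and $M$ contains $\Q(\zeta_{8})$.
In particular, $M$ is wildly ramified.
So $n$ is the least possible number among tamely ramified extensions, and more generally among the extensions which do not contain $\Q(\zeta_{8})$.
We use the term ``least number'' in Corollary \ref{powers} in this sense, as in the tame minimal ramification problem of \cite{KNS};
for extensions containing $\Q(\zeta_{8})$, the argument gives only the lower bound $n-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cyclotomic}]
Let $K$ be $\Q(\zeta_{p})$ or its subfield of degree $6$.
The maximal abelian subfield of $L_{p}$ is $\Q(\sqrt{-p})$, which lies in $K$.
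Hence $\Gal(KL_{p}/K) \simeq A_{5}$.
The extension $KL_{p}/K$ is unramified at the infinite places because $K$ is totally imaginary,
and it is unramified at the finite places not above $p$.
The prime $p$ is tamely ramified in $L_{p}$ with index $6$, and its ramification index in $K$ is divisible by $6$.
By Abhyankar's lemma, $KL_{p}/K$ is unramified above $p$ too.
\end{proof}

For the last corollary, we use the following case of Serre's conjecture.
It is the theorem of Khare and Wintenberger \cite{KW}, combined with the weight lowering in \cite[Theorem 4.5]{Edi} and \cite{CV}.
We write $G_{\Q}$ for the absolute Galois group of $\Q$.

\begin{theorem} \label{Serre}
Let $\ell$ be an odd prime number and $\rho \colon G_{\Q} \to \GL_{2}(\overline{\F}_{\ell})$ be a continuous, odd and irreducible representation
which is unramified at $\ell$ and has conductor $N$.
Then $\rho$ is attached to a cuspidal Katz eigenform of weight one on $\Gamma_{1}(N)$ over $\overline{\F}_{\ell}$.
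\end{theorem}

\begin{proof}[Proof of Corollary \ref{weight_one}]
Since $S_{5} \simeq \PGL_{2}(\F_{5})$, the field $L_{p}$ defines a homomorphism $G_{\Q} \to \PGL_{2}(\overline{\F}_{5})$.
By a theorem of Tate \cite[\S6]{Ser}, we have $H^{2}(G_{\Q}, \Q/\Z) = 0$.
As $\overline{\F}_{5}^{\times}$ is isomorphic to a direct summand of $\Q/\Z$,
the homomorphism lifts to a continuous representation $\rho \colon G_{\Q} \to \GL_{2}(\overline{\F}_{5})$.

Let $I_{q} \subset D_{q}$ be inertia and decomposition groups of $G_{\Q}$ at a prime number $q$.
By Proposition \ref{recipe}, the projective image of $D_{q}$ is cyclic, so $\rho(D_{q})$ is abelian.
For $q \neq p$, the group $I_{q}$ acts by scalars.
They are the values of the character $\chi_{q}$ by which $D_{q}$ acts on a common eigenvector.
For $q = p$, the projective image has order $6$, which is prime to $5$.
So $\rho|_{D_{p}} \simeq \chi_{p}\varepsilon \oplus \chi_{p}$, where $\varepsilon|_{I_{p}}$ has order $6$.
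By class field theory for $\Q$, there is a character $\chi$ of $G_{\Q}$ which agrees with $\chi_{q}$ on $I_{q}$ for every $q$.
After twisting $\rho$ by $\chi^{-1}$, we may assume that $\rho$ is unramified at every $q \neq p$ and that $\rho|_{I_{p}} \simeq \varepsilon \oplus 1$.
Thus $\rho$ has conductor $p$.
It is irreducible because its image is not solvable.
It is odd because complex conjugation acts non-trivially on $\Q(\sqrt{-p}) \subset L_{p}$, and so maps to a non-scalar involution.
Theorem \ref{Serre} now gives an eigenform of weight one and level $p$.

Suppose that its eigenvalues are the reductions of those of a complex eigenform of weight one.
By Deligne and Serre \cite{DS}, the latter has a two-dimensional complex Galois representation with finite image.
By the Chebotarev and Brauer--Nesbitt theorems, this representation reduces to $\rho$.
Then $S_{5}$ is a quotient of a finite subgroup of $\PGL_{2}(\C)$.
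This is impossible, since such a subgroup is cyclic, dihedral, $A_{4}$, $S_{4}$ or $A_{5}$.
\end{proof}

\section{A variant of Theorem \ref{main}}

By changing the quadratic form, we can also impose local conditions on the fields.

\begin{theorem} \label{variant}
There is an absolute constant $q_{0}$ with the following property.
Let $S$ be a finite set of prime numbers greater than $q_{0}$, and let $\lambda_{q}$ be a partition of $5$ for each $q \in S$.
Then there are infinitely many prime numbers $p$ for which there is a quintic field with Galois group $S_{5}$ and discriminant $-p^{3}$
whose residue degrees above $q$ are the parts of $\lambda_{q}$ for every $q \in S$.
\end{theorem}

\begin{proof}
Let $q > 5$ be a prime number, and consider
\[
	g_{t}(Y) = Y^{3}(Y+25)^{2} - \tfrac{1}{4}(t^{2}+3^{3}5^{5})(Y-2) \in \F_{q}[t,Y].
\]
As in \eqref{second}, we have $4g_{t} = (Y+30)(2Y^{2}+20Y-75)^{2} - t^{2}(Y-2)$.
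Here $Y-2$ does not divide the first term, and $(Y+30)/(Y-2)$ is not a square in $\overline{\F}_{q}(Y)$.
Hence $g_{t}$ is irreducible in $\overline{\F}_{q}[t,Y]$.
The Eisenstein argument in Lemma \ref{at_p} shows that the inertia group at a zero of $t^{2}+3^{3}5^{5}$ is generated by an element of cycle type $(3,2)$.
So the Galois group of $g_{t}$ over $\overline{\F}_{q}(t)$ is transitive and contains a transposition, and therefore it is $S_{5}$.

The argument in Case 1 of Lemma \ref{elsewhere} shows that $g_{\tau}$ is separable for every $\tau \in \overline{\F}_{q}$ with $\tau(\tau^{2}+3^{3}5^{5}) \neq 0$.
Thus the splitting field of $g_{t}$ is a tame extension with at most four branch points, and its genus is bounded independently of $q$.
By the Chebotarev theorem for function fields, if $q$ exceeds an absolute constant $q_{0}$,
then there is $\tau_{q} \in \F_{q}$ such that $\tau_{q}(\tau_{q}^{2}+3^{3}5^{5}) \neq 0$ and $g_{\tau_{q}}$ has factorization type $\lambda_{q}$.

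Set $M = \prod_{q \in S} q$, and take $k \in \Z$ such that $96k+5 \equiv \tau_{q} \bmod{q}$ for all $q \in S$.
By \eqref{form}, $f_{1}(k,1)$ is prime to $6M$.
Hence the form
\[
	f(x,y) = f_{1}(Mx+ky, y) = 576M^{2}x^{2} + (1152k+60)Mxy + f_{1}(k,1)y^{2}
\]
satisfies the assumptions of Theorem \ref{Xiao}, and there are infinitely many primes $p = f(m,b^{2}) > 6M$.
By Lemma \ref{values}, they satisfy \eqref{hyp} with $a = 96Mm+(96k+5)b^{2}$.
For $q \in S$, we have $p \equiv f_{1}(k,1)b^{4} \bmod{q}$.
So $q \nmid b$, and $b^{-5}F(bY) \equiv g_{\tau_{q}}(Y) \bmod{q}$.
The assertion follows from Proposition \ref{recipe} and Dedekind's theorem on the splitting of primes.
\end{proof}

\section{Numerical examples}

For $b = 1$, the values $m = -1$ and $m = 2$ in Lemma \ref{values} give the primes $5791$ and $7699$, with
\[
	16 \cdot 5791 = 91^{2} + 3^{3}5^{5} \quad \text{and} \quad 16 \cdot 7699 = 197^{2} + 3^{3}5^{5}.
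\]
Therefore, the polynomials
\begin{gather*}
	X^{5}+50X^{4}+625X^{3}-23164X+46328, \\
	X^{5}+50X^{4}+625X^{3}-30796X+61592
\end{gather*}
have Galois group $S_{5}$, and they define fields of discriminants $-5791^{3}$ and $-7699^{3}$ respectively.
The first polynomial is congruent to $(X+2)(X^{2}+3X+1)^{2}$ modulo $7$, so $7$ divides its discriminant.
Since $7 \mid 91$, Case 3 of Lemma \ref{elsewhere} shows that $7$ is nevertheless unramified in the field.

\end{document}
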